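\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\mb}{\mathbf m}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\inv}{\mathbf{inv}}
\newcommand{\Bt}{\widetilde B}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
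\newcommand{\sm}{\setminus}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Poisson nilpotent algebras are cluster algebras]
{A short proof that symmetric Poisson nilpotent algebras are cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Yakimov proved that a symmetric Poisson nilpotent algebra, subject to a rationality condition on certain scalars, is a cluster algebra and equals its upper cluster algebra, with no frozen variable inverted. We give a short proof of the full form of their theorem, including the construction of the Poisson-prime elements, the seeds and the mutations between them. The only result about cluster algebras that we quote is the Laurent Phenomenon, and no structure theory of Poisson algebras is assumed. The proof also shows that the condition on scalars can be dropped.
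\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cluster structures on Poisson algebras}
Two basic questions about a coordinate ring from Lie theory are whether it is a cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1}, and whether that cluster algebra equals the upper cluster algebra of \cite{BFZ}. Gekhtman, Shapiro and Vainshtein \cite{GSV} showed how a Poisson bracket can guide the search for clusters. Goodearl and Yakimov \cite{GY} answered both questions at once for an axiomatic class of polynomial Poisson algebras, which includes the coordinate rings of Schubert and Bott--Samelson cells \cite{EL}.

Their proof develops a theory of equivariant Poisson unique factorization domains, compares many presentations of the algebra, and builds the exchange matrices column by column through forward and backward mutations. Explicit formulas for these matrices were found later, by Lu and Matviichuk \cite{LM} for the initial seed and by Liu, Lu and Mi \cite{LLM} for all the seeds of \cite{GY}. The latter paper relies on \cite{GY} for the Poisson-prime elements, for the mutation equivalence of the seeds, and for the equality with the cluster algebra. Here we prove the whole theorem from the definition.

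\subsection{Poisson nilpotent algebras and the Main Theorem}
Let $\KK$ be a field of characteristic $0$. Let $R=\KK[x_1,\dots,x_N]$ carry a Poisson bracket and a rational action of a split torus $\HH$ by Poisson automorphisms. Thus $R$ is graded by the character lattice $X(\HH)$, and the bracket respects the grading. For an interval $J\subseteq[1,N]$ put $R_J=\KK[x_j\mid j\in J]$, with $R_\varnothing=\KK$.

\begin{definition}
The algebra $R$ is a \emph{symmetric Poisson-CGL extension}, or \emph{symmetric Poisson nilpotent algebra}, if each $x_j$ is homogeneous, say of degree $\chi_j$, and there is a skew-symmetric matrix $(\la_{kj})$ over $\KK$ such that:
\begin{enumerate}
\item[(i)] $\{x_k,x_j\}-\la_{kj}x_kx_j\in R_{[j+1,k-1]}$ for all $j<k$.
\item[(ii)] For each $k$ there are $h_k,h_k^*\in\Lie\HH$ and $\la_k,\la_k^*\in\KK^*$ with
\begin{align*}
h_k\cdot x_j&=\la_{kj}x_j\quad(j<k), & h_k\cdot x_k&=\la_kx_k,\\
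h_k^*\cdot x_j&=\la_{kj}x_j\quad(j>k), & h_k^*\cdot x_k&=\la_k^*x_k.
\end{align*}
\end{enumerate}
\end{definition}

This restates \cite[Definitions 5.1 and 6.1]{GY}; the local nilpotence required there follows from (i). Every $R_J$ is a graded Poisson subalgebra.

\begin{maintheorem}
A symmetric Poisson-CGL extension has a canonical cluster algebra structure, compatible with its Poisson bracket and equal to the corresponding upper cluster algebra. No frozen variables need to be inverted.
\end{maintheorem}

The detailed statement is Theorem \ref{main}, and it contains \cite[Theorem 11.1]{GY}. The formulations in \cite{GY,LLM} require certain ratios of the scalars $\la_k$ or $\la_k^*$ to be positive rational numbers. We do not need this assumption.

\subsection{The proof and its sources}
There are three steps.

\smallskip\noindent
\textbf{Step 1} (Sections \ref{ore} and \ref{intervals}). Adjoin a generator $x$ at either end of an interval. An eigenvector argument gives a translate $x-d$ that is log-canonical with the earlier coordinates. The element $d$ satisfies $\delta(d)=-\la d^2$ for a locally nilpotent derivation $\delta$, which forces its denominator to be $1$ or a single prime. This determines the homogeneous Poisson-primes of all the $R_J$, and replaces both the theory of Poisson UFDs and the comparison of presentations.

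\smallskip\noindent
\textbf{Step 2} (Section \ref{exchange}). Each exchange relation gives a vector $\beta_I\in\ZZ^N$ whose pairing with any vector involves only two coordinates of that vector. Every column of every exchange matrix is some $\pm\beta_I$ written in a suitable basis. So no recursive construction of matrices is needed.

\smallskip\noindent
\textbf{Step 3} (Section \ref{final}). Two of the resulting clusters share no exchangeable variable. Unique factorization then puts the upper cluster algebra inside $R$.

\smallskip
Several ingredients are due to others, although we reprove them.
\begin{itemize}
\item The elements $y_I$ and $u_I$, the family of seeds and the normalization come from \cite{GY}, which follows the quantum theory of \cite{GYq}. So do the idea of factoring $u_I$ as a Poisson-normal element \cite[\S7.1]{GY}, the use of \eqref{lnd} \cite[\S4.3]{GY}, and the proof of Lemma \ref{normalize} \cite[\S\S8.5, 9.2]{GY}.
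\item The substitution $x\mapsto x-d$ belongs to the circle of ideas of Cauchon's deletion of derivations \cite{Cau}; see \cite{GL} for the Poisson case.
\item For two-element $I$, the vectors $-\beta_I$ are the Poisson cohomology weights of \cite{LM}, and their interior entries give the Cartan integers of that paper. Our description of the exchange matrices is a form of the formulas in \cite{LM,LLM}, where the nondegeneracy in Lemma \ref{zero} also appears.
\item Lemma \ref{mutation} is standard \cite{GSV,BZ}. Step 3 is the argument of Geiss, Leclerc and Schr\"oer \cite[Theorem 4.1]{GLS}, supplemented by the usual coprimality argument for upper bounds \cite{BFZ}.
\end{itemize}

\subsection{Notation and conventions}
Put $\FF=\Fract R$. An element of $\FF$ is \emph{homogeneous} if it is a quotient of homogeneous polynomials. Recall that the factors of a nonzero homogeneous polynomial are homogeneous. For $f,g\in\ZZ^N$ set
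\[
\chi(g)=\sum_j g_j\chi_j,\qquad \Om(f,g)=\sum_{k,j}f_k\la_{kj}g_j .
\]
We write $e_j$ for the standard basis vectors, $e_I=\sum_{j\in I}e_j$, $\yb^g=\prod_j y_j^{g_j}$, and $[g]_+$ for the entrywise maximum of $g$ and $0$. We abbreviate $I\sm\{j\}$ to $I\sm j$. Monomials are ordered lexicographically with $x_N>\dots>x_1$. The leading term of a polynomial $a$ is $\lt(a)$, and $a$ is \emph{monic} if its leading coefficient is $1$.

An element $q$ of a Poisson algebra $A$ is \emph{Poisson-normal} if $\{q,A\}\subseteq qA$, and \emph{Poisson-prime} if it is also prime. Let $\PP(J)$ be the set of monic homogeneous Poisson-prime elements of $R_J$.

\section{Cluster algebras and compatible seeds}

\subsection{Cluster algebras}
Fix a set $\ex\subseteq[1,N]$ of \emph{exchangeable} indices; the others are \emph{frozen}. A \emph{seed} $(\yb,\Bt)$ consists of a tuple $\yb=(y_1,\dots,y_N)$ freely generating the field $\FF$ over $\KK$, and an integer $N\times\ex$ matrix $\Bt=(b_{jl})$ of full rank whose $\ex\times\ex$ part is skew-symmetrizable. Denote the columns of $\Bt$ by $b^l$. The mutation $\mu_k$, for $k\in\ex$, replaces $y_k$ by $y_k'$ and $\Bt$ by $(b'_{jl})$, where
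\begin{equation}\label{mut}
\begin{gathered}
y_ky_k'=\yb^{[b^k]_+}+\yb^{[-b^k]_+},\\
b'_{jl}=\begin{cases}-b_{jl}&\text{if }k\in\{j,l\},\\
b_{jl}+[b_{jk}]_+b_{kl}+b_{jk}[-b_{kl}]_+&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
It is an involution on seeds.

For a set $\inv$ of frozen indices put $\cT(\yb,\inv)=\KK[\yb][y_l^{-1}\mid l\in\ex\cup\inv]$. The \emph{cluster algebra} $\cA(\inv)$ is generated by the variables of all seeds mutation-equivalent to $(\yb,\Bt)$ and by the $y_l^{-1}$, $l\in\inv$. The \emph{upper cluster algebra} $\overline{\cA}(\inv)$ is the intersection of the rings $\cT(\yb',\inv)$ over all these seeds. The \emph{upper bound} $\cU(\inv)$ is the intersection over $(\yb,\Bt)$ and its one-step mutations only.

\begin{theorem}[{Laurent Phenomenon, \cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}}]\label{laurent}
Each cluster variable is a Laurent polynomial in the variables of any seed of its mutation class, with no negative powers of frozen variables. Hence $\cA(\inv)\subseteq\overline{\cA}(\inv)$.
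\end{theorem}

\subsection{Compatible seeds}
Fix scalars $\La_l\in\KK^*$ for $l\in\ex$. Let $\yb$ be homogeneous and \emph{log-canonical}, that is, $\{y_j,y_l\}\in\KK y_jy_l$ for all $j,l$. Define a skew-symmetric form $\Om_\yb$ by $\{\yb^f,\yb^g\}=\Om_\yb(f,g)\yb^{f+g}$, and consider the linear equations
\begin{equation}\label{comp}
\deg\yb^{b^l}=0,\qquad \Om_\yb(b^l,e_j)=\delta_{lj}\La_l\qquad(l\in\ex,\ j\in[1,N]).
\end{equation}
A matrix satisfying them has full rank, and
\begin{equation}\label{skew}
\La_lb_{lk}=\Om_\yb(b^l,b^k)=-\La_kb_{kl}\qquad(k,l\in\ex).
\end{equation}
We call a seed \emph{compatible} if $\yb$ is homogeneous and log-canonical and \eqref{comp} holds.

\begin{lemma}\label{mutation}
A mutation of a compatible seed is compatible, with the same scalars $\La_l$.
\end{lemma}

\begin{proof}
Put $\hat y_l=\yb^{b^l}$ and $M=y_k^{-1}\yb^{[b^k]_+}$, so that $y_k'=M(1+\hat y_k^{-1})$. The second factor has degree $0$ and Poisson-commutes with $y_j$ for $j\ne k$. Hence the mutated tuple is homogeneous and log-canonical, with the same degrees and the same form as the tuple $\mb$ obtained from $\yb$ by replacing $y_k$ with $M$. It suffices to check \eqref{comp} for $\mb$ and the mutated matrix. By \eqref{mut},
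\[
\mb^{(b')^k}=\hat y_k^{-1},\qquad \mb^{(b')^l}=\hat y_l\,\hat y_k^{[-b_{kl}]_+}\quad(l\ne k).
\]
These monomials have degree $0$ and have the required brackets with $y_j$ for $j\neq k$. Their bracket constants with $M$ are $\La_k$ and $\La_l[b_{lk}]_+-\La_k[-b_{kl}]_+$, respectively. The latter vanishes by \eqref{skew}, since $b_{lk}$ and $-b_{kl}$ have the same sign.
\end{proof}

\section{Poisson-primes in one Poisson-Ore extension}\label{ore}

Throughout this section $J$ is a nonempty interval, $j$ is one of its endpoints, and
\[
B=R_{J\sm j},\qquad E=\Fract B,\qquad x=x_j,\qquad A=R_J=B[x].
\]
Let $(h,\la)=(h_j,\la_j)$ if $j=\max J$, and $(h,\la)=(h_j^*,\la_j^*)$ otherwise. Let $\sigma$ be the derivation of $\FF$ by which $h$ acts. It multiplies each homogeneous element by a scalar depending only on the degree, and $\sigma(x)=\la x$. By (i) and (ii),
\begin{equation}\label{oreeq}
\{x,b\}=\sigma(b)x+\delta(b)\qquad(b\in E),
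\end{equation}
where $\delta$ is a derivation of $E$ that sends each generator $x_m$ of $B$ to a polynomial in the variables with indices strictly between $j$ and $m$. So $\delta$ preserves $B$ and is locally nilpotent on it. For nonzero $b\in B$ put $\nu(b)=\max\{n\mid\delta^n(b)\ne0\}$. The Leibniz rule gives $\nu(ab)=\nu(a)+\nu(b)$, and consequently
\begin{equation}\label{lnd}
b\mid\delta(b)\ \Longrightarrow\ \delta(b)=0\qquad(b\in B).
\end{equation}

\subsection{Log-canonical coordinates}
A \emph{chart} of $R_J$ is an algebraically independent family $\zb=(z_m)_{m\in J}$ in $\Fract R_J$ such that $z_m$ is homogeneous of degree $\chi_m$, $\{z_m,z_n\}=\la_{mn}z_mz_n$, and $\KK[z_m^{\pm1}\mid m\in J]$ is a localization of $R_J$.

\begin{lemma}\label{chart}
Given a chart of $B$, there is $d\in E$, zero or homogeneous of degree $\chi_j$, such that $z=x-d$ satisfies
\begin{equation}\label{zeq}
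\{z,b\}=\sigma(b)z\qquad(b\in E),
\end{equation}
and such that adjoining $z_j=z$ gives a chart of $A$. In particular, by induction, every interval subalgebra has a chart.
\end{lemma}

\begin{proof}
Let $T$ be the Laurent polynomial ring of the given chart. It is a localization of $B$, so it is $\delta$-stable. The operators $D_m=z_m^{-1}\{-,z_m\}$, $m\in J\sm j$, commute with each other, because the Jacobi identity gives $[D_m,D_n]=\{-,(z_mz_n)^{-1}\{z_n,z_m\}\}=0$. We have
\[
D_m(\zb^g)=\Om(g,e_m)\zb^g,\qquad D_m(x)=\la_{jm}x+\delta(z_m)/z_m .
\]
Let $W\subseteq T$ be the span of the finitely many monomials $\zb^g$ that occur in the elements $\delta(z_m)/z_m$. They all have degree $\chi_j$. The $D_m$ act on $\KK x\oplus W$, with joint eigenvalue $(\la_{jm})_m$ on the quotient by $W$. This joint eigenvalue does not occur in $W$, since for $\zb^g\in W$
\[
\sum_m g_m\Om(g,e_m)=0,\qquad\text{whereas}\qquad
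\sum_m g_m\la_{jm}=\sigma(\zb^g)/\zb^g=\la\ne0 .
\]
So its generalized eigenspace is a line complementary to $W$, spanned by some $z=x-d$ with $d\in W$. Thus \eqref{zeq} holds for $b=z_m$. It holds for all $b\in E$ because both sides are derivations in $b$. Finally, $T[z^{\pm1}]=T[x][z^{-1}]$ is a localization of $A$.
\end{proof}

\subsection{The new Poisson-prime element}
Write $d=c/u$ with $c,u\in B$ coprime and $u$ monic; if $d=0$, then $u=1$. Both $c$ and $u$ are homogeneous. Put
\[
y=uz=ux-c .
\]

\begin{proposition}\label{step}
{\rm(a)} $\delta(u)=\la c$. Either $u=1$ and $c=0$, or $u\in\PP(J\sm j)$.

{\rm(b)} $\lt(y)=\lt(u)\,x$.

{\rm(c)} $\PP(J)=\bigl(\PP(J\sm j)\sm\{u\}\bigr)\sqcup\{y\}$.
\end{proposition}

\begin{proof}
Subtracting \eqref{zeq} from \eqref{oreeq} gives $\delta(b)=\{d,b\}-\sigma(b)d$ for $b\in E$. In particular $\delta(d)=-\la d^2$. After clearing denominators, these identities read
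\begin{align}
u^2\delta(b)&=u\{c,b\}-c\{u,b\}-\sigma(b)cu,\label{inner}\\
\la c^2&=c\,\delta(u)-u\,\delta(c).\label{riccati}
\end{align}

(a) We may assume $c\ne0$. By \eqref{riccati}, $c\mid\delta(c)$. So $\delta(c)=0$ by \eqref{lnd}, and then $\delta(u)=\la c$. Hence $\nu(u)=1$, and in any factorization $u=u_1u_2$ one factor is killed by $\delta$. That factor divides both $u$ and $\delta(u)=\la c$, so it is a scalar. Therefore $u$ is prime. By \eqref{inner}, $u$ divides $c\{u,b\}$, and hence $\{u,b\}$, for all $b\in B$.

(b) This is clear if $j=\max J$. If $j=\min J$, then $\delta$ sends each variable to a polynomial in smaller variables. So every monomial of $c=\la^{-1}\delta(u)$ is smaller than the leading monomial of $u$.

(c) By \eqref{oreeq}, an element $q\in B$ lies in $\PP(J)$ exactly when $q\in\PP(J\sm j)$ and $q\mid\delta(q)$. If $q\in\PP(J\sm j)$ and $q\ne u$, then \eqref{inner} with $b=q$ shows that $q\mid\delta(q)$. If $u\ne1$, then $u\nmid\la c=\delta(u)$.

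Now let $q$ be a homogeneous prime of $A$ outside $B$. By Gauss's lemma, $q$ is irreducible in $E[x]=E[z]$ and $qA=qE[z]\cap A$. So $q$ is Poisson-normal in $A$ if and only if it is Poisson-normal in $E[z]$. The element $y$ is such a prime, and $z$ is Poisson-normal in $E[z]$ by \eqref{zeq}. Hence $y\in\PP(J)$. Conversely, \eqref{zeq} and $\sigma(z)=\la z$ give
\[
\{z,q\}=z\,\sigma(q)-\la z^2\,\partial q/\partial z ,
\]
and $\sigma(q)\in\KK q$. If $q$ is Poisson-normal, it therefore divides $z^2\,\partial q/\partial z$ in $E[z]$. It cannot divide $\partial q/\partial z$, so it divides $z$. Thus $qA=zE[z]\cap A=yA$.
\end{proof}

\section{Poisson-prime elements of interval subalgebras}\label{intervals}

\subsection{The elements $y_I$}
We will partition $[1,N]$ into subsets called \emph{chains}. A \emph{segment} is a nonempty intersection of a chain with an interval. We put $y_\varnothing=1$.

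\begin{theorem}\label{primes}
There are a partition of $[1,N]$ into chains, and for each segment $I$ an element $y_I\in R$ with $\lt(y_I)=\xb^{e_I}$, such that for every interval $J$
\[
\PP(J)=\{y_{L\cap J}\mid L\text{ a chain},\ L\cap J\ne\varnothing\}.
\]
If $j$ is an endpoint of $J$, $L$ is the chain of $j$, and $I=L\cap J$, then the elements of Section {\rm\ref{ore}} are $y=y_I$, $u=y_{I\sm j}$ and $z=y_I/y_{I\sm j}$.
\end{theorem}

\begin{proof}
By Proposition \ref{step}, passing from $\PP(J\sm j)$ to $\PP(J)$ either adds the element $x_j$, or replaces one element by another whose leading term is $x_j$ times the old one. By induction, the leading terms of the elements of $\PP(J)$ are the $\xb^{e_I}$, where $I$ runs once through the blocks of a partition $\Pi(J)$ of $J$. Moreover, $\Pi(J)$ induces $\Pi(J\sm j)$, and the elements attached to blocks not containing $j$ are unchanged.

Define the chains to be the blocks of $\Pi([1,N])$. Every interval is reached from $[1,N]$ by deleting endpoints, so the blocks of $\Pi(J)$ are the nonempty sets $L\cap J$. The element attached to a block $I$ does not change when $J$ is shrunk to $[\min I,\max I]$, so it depends only on $I$. The last assertion follows from Proposition \ref{step}(b),(c).
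\end{proof}

The $y_I$ are pairwise nonassociate primes of $R$, and $y_{\{j\}}=x_j$.

\subsection{The clusters}\label{clusters}
Let $\Xi_N$ be the set of permutations $\tau\in S_N$ such that every $J_n=\tau([1,n])$ is an interval. Fix $\tau\in\Xi_N$. If $l$ is the $t$-th smallest element of a chain $L$, let $I_\tau(l)$ consist of the first $t$ elements of $L$ in the list $\tau(1),\dots,\tau(N)$. The sets $I_\tau(l)$, $l\in L$, are exactly the nonempty sets $L\cap J_n$. Put
\[
\yb_\tau=(y_{I_\tau(1)},\dots,y_{I_\tau(N)}),\qquad
\ex=\{l\mid l\text{ is not the maximum of its chain}\}.
\]
The frozen entries of $\yb_\tau$ are the elements $y_L$ for the chains $L$, whatever $\tau$ is.

Applying Lemma \ref{chart} along $J_1\subset\dots\subset J_N$ gives a chart $\zb_\tau$ of $R$, which restricts to a chart of each $R_{J_n}$. By Theorem \ref{primes} and telescoping, $y_{I_\tau(l)}=\zb_\tau^{e_{I_\tau(l)}}$. The vectors $e_{I_\tau(l)}$ form a basis of $\ZZ^N$. Define $G_\tau\in GL_N(\ZZ)$ by $G_\tau e_l=e_{I_\tau(l)}$. Then $\yb_\tau$ freely generates $\FF$, it is homogeneous and log-canonical, and
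\begin{equation}\label{transfer}
\deg\yb_\tau^b=\chi(G_\tau b),\qquad \Om_{\yb_\tau}(b,b')=\Om(G_\tau b,G_\tau b').
\end{equation}

\section{Exchange relations}\label{exchange}

\subsection{The elements $u_I$ and the vectors $\beta_I$}

\begin{lemma}\label{zero}
Let $g\in\ZZ^N$ satisfy $\chi(g)=0$. Then $\Om(g,e_j)=\la_jg_j$ if $g$ is supported in $[1,j]$, and $\Om(g,e_j)=\la_j^*g_j$ if $g$ is supported in $[j,N]$. If $\Om(g,-)=0$, then $g=0$.
\end{lemma}

\begin{proof}
If $g$ is supported in $[1,j]$, then $h_j$ multiplies $\xb^g$ by $\Om(e_j,g)+\la_jg_j$. This scalar is zero because $\xb^g$ has degree $0$. The second formula follows in the same way from $h_j^*$. For the last claim, apply the first formula to the largest index in the support of $g$.
\end{proof}

Let $I$ be a segment of a chain $L$, with $i=\min I<k=\max I$. Put $I^\circ=I\sm\{i,k\}$ and
\begin{equation}\label{Tsystem}
u_I=y_{I\sm k}\,y_{I\sm i}-y_I\,y_{I^\circ}.
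\end{equation}

\begin{proposition}\label{relation}
Let $J=[i+1,k-1]$.

{\rm(a)} There are $\pi_I\in\KK^*$ and integers $m_{L'}\ge0$, indexed by the chains $L'\ne L$ that meet $J$, such that $u_I=\pi_I\prod_{L'}y_{L'\cap J}^{m_{L'}}$. Thus $\lt(u_I)=\pi_I\xb^{f_I}$, where $f_I=\sum_{L'}m_{L'}e_{L'\cap J}$.

{\rm(b)} We have $\la_i^*=-\la_k$, and this scalar $\La_L$ depends only on $L$. The vector $\beta_I=e_I+e_{I^\circ}-f_I$ satisfies
\begin{equation}\label{beta}
\chi(\beta_I)=0,\qquad \Om(\beta_I,g)=\La_L(g_i-g_k)\quad(g\in\ZZ^N).
\end{equation}
\end{proposition}

\begin{proof}
(a) Apply Theorem \ref{primes} to the endpoint $k$ of $[i,k]$ and of $[i+1,k]$. It gives $y_I=y_{I\sm k}x_k-c$ and $y_{I\sm i}=y_{I^\circ}x_k-c'$, with $c,c'$ free of $x_k$. So $x_k$ cancels in \eqref{Tsystem}. By symmetry $x_i$ cancels too, and $u_I\in R_J$. Since distinct $y$'s are nonassociate primes, $u_I\ne0$, and $y_{I^\circ}\nmid u_I$ if $I^\circ\ne\varnothing$.

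The elements $z=y_I/y_{I\sm k}$ and $z'=y_{I\sm i}/y_{I^\circ}$ both have degree $\chi_k$. Both satisfy \eqref{zeq} for $b\in\Fract R_J$, with $\sigma$ the action of $h_k$. Therefore
\[
V=\frac{u_I}{y_Iy_{I^\circ}}=\frac{z'}{z}-1
\]
has degree $0$ and Poisson-commutes with $\Fract R_J$. For $b\in R_J$ we obtain
\[
\frac{\{u_I,b\}}{u_I}=\frac{\{y_I,b\}}{y_I}+\frac{\{y_{I^\circ},b\}}{y_{I^\circ}}\in R\cap\Fract R_J=R_J .
\]
So $u_I$ is homogeneous and Poisson-normal in $R_J$. Each of its prime factors $q$ is Poisson-normal as well: if $u_I=q^mw$ with $q\nmid w$, then $q^m\mid\{u_I,b\}$ gives $q\mid m\{q,b\}w$. Now (a) follows from Theorem \ref{primes}.

(b) Choose $\tau\in\Xi_N$ that lists $J$ first, then $i$, then $k$. By (a), $V=\pi_I\zb_\tau^{-\beta_I}$. Hence $\chi(\beta_I)=0$, and $\Om(\beta_I,e_m)=0$ for $m\in J$. The vector $\beta_I$ is supported in $[i,k]$, with entries $1$ at $i$ and $k$. So Lemma \ref{zero} computes $\Om(\beta_I,e_m)$ for all $m\notin J$, and we get
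\[
\Om(\beta_I,g)=\la_i^*g_i+\la_kg_k .
\]
Taking $g=\beta_I$ gives $\la_i^*+\la_k=0$. This holds for every pair $i<k$ in $L$, so $\la_i^*=-\la_{\max L}$ depends only on $L$.
\end{proof}

\begin{example}
Take the coordinate ring of $2\times2$ matrices with its standard bracket, and let $x_1,\dots,x_4$ be the entries read by rows. The chains are $I=\{1,4\}$, $\{2\}$ and $\{3\}$. Here $y_I=x_1x_4-x_2x_3$, $u_I=x_2x_3$ and $\beta_I=e_1+e_4-e_2-e_3$. For matrices of any size, the chains are the diagonals and the $y_I$ are the solid minors \cite[\S8.1]{GY}.
\end{example}

\subsection{Rescaling the generators}
Replacing each $x_j$ by $\gamma_jx_j$, with $\gamma\in(\KK^*)^N$, preserves the axioms, the chains and the vectors $\beta_I$. It multiplies $y_I$ by $\gamma^{e_I}$, and hence $\pi_I$ by $\gamma^{\beta_I}$. Call the generators \emph{normalized} if $\pi_I=1$ for all two-element segments $I$.

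\begin{lemma}\label{normalize}
The generators can be rescaled to be normalized. For normalized generators, $\pi_I=1$ for all segments with $|I|\ge2$.
\end{lemma}

\begin{proof}
Each index $k$ is the maximum of at most one two-element segment $I$. The corresponding $\beta_I$ is supported in $[1,k]$ and has entry $1$ at $k$. So the equations $\gamma^{\beta_I}\pi_I=1$ can be solved for $\gamma_1,\gamma_2,\dots$ in turn, with one free choice for each chain.

Now let $|I|\ge3$, and set $u_{I^\circ}=\pi_{I^\circ}=1$ if $|I^\circ|=1$. Put $P=y_{I^\circ\sm\max I^\circ}$ and $Q=y_{I^\circ\sm\min I^\circ}$. Modulo $y_{I^\circ}$, formula \eqref{Tsystem} gives
\[
u_I\equiv y_{I\sm k}y_{I\sm i},\quad u_{I^\circ}\equiv PQ,\quad
u_{I\sm k}\equiv-y_{I\sm k}P,\quad u_{I\sm i}\equiv-y_{I\sm i}Q .
\]
So $y_{I^\circ}$ divides $u_Iu_{I^\circ}-u_{I\sm k}u_{I\sm i}$. The leading monomial of a nonzero multiple of $y_{I^\circ}$ involves a variable $x_j$ with $j\in L$. By Proposition \ref{relation}(a), the leading monomials of the two products do not. Their leading terms must therefore cancel, which gives $\pi_I\pi_{I^\circ}=\pi_{I\sm k}\pi_{I\sm i}$. Induction on $|I|$ finishes the proof.
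\end{proof}

\subsection{The scalars $\La_L$}
The next lemma is needed only to remove the condition on scalars.

\begin{lemma}\label{ratio}
Let $I\subseteq L$ and $I'\subseteq L'$ be segments with at least two elements. If $\Om(\beta_I,\beta_{I'})\ne0$, then $\La_L/\La_{L'}\in\QQ_{>0}$.
\end{lemma}

\begin{proof}
Let $i<k$ and $i'<k'$ be the extreme elements of $I$ and $I'$. We may assume $L\ne L'$ and $i<i'$. By \eqref{beta}, $\Om(\beta_I,\beta_{I'})=\La_L(f_{I'})_k$. As this is nonzero, $k<k'$. Then \eqref{beta} gives $\Om(\beta_{I'},\beta_I)=-\La_{L'}(f_I)_{i'}$. Hence $\La_L(f_{I'})_k=\La_{L'}(f_I)_{i'}\ne0$, and the entries of $f_I$ and $f_{I'}$ are nonnegative integers.
\end{proof}

\section{Symmetric Poisson-CGL extensions as cluster algebras}\label{final}

\subsection{Statement of the main result}
For $l\in\ex$ put $\La_l=\la_l^*$. This is the scalar $\La_L$ of the chain $L$ containing $l$.

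\begin{theorem}\label{main}
Let $R$ be a symmetric Poisson-CGL extension, with generators normalized as in Lemma {\rm\ref{normalize}}.

{\rm(a)} For each $\tau\in\Xi_N$, the equations \eqref{comp} for $\yb_\tau$ have a unique integer solution $\Bt_\tau$.

{\rm(b)} The pair $\Sigma_\tau=(\yb_\tau,\Bt_\tau)$ is a compatible seed. If there are positive integers $d_l$ proportional to the $\la_l^*$, $l\in\ex$, then they skew-symmetrize its $\ex\times\ex$ part.

{\rm(c)} Suppose that $\tau$ and $\tau'=\tau\circ(n,n+1)$ lie in $\Xi_N$. If $\tau(n)$ and $\tau(n+1)$ are in different chains, then $\Sigma_{\tau'}=\Sigma_\tau$. If they are in the same chain $L$, then $\Sigma_{\tau'}=\mu_l(\Sigma_\tau)$, where $l$ is determined by $I_\tau(l)=L\cap\tau([1,n])$. All the seeds $\Sigma_\tau$ are mutation-equivalent.

{\rm(d)} Write $\Sigma_{\mathrm{id}}=(\yb,\Bt)$. For every set $\inv$ of frozen indices, the algebras attached to this seed satisfy
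\[
R[y_l^{-1}\mid l\in\inv]=\cA(\inv)=\overline{\cA}(\inv)=\cU(\inv).
\]
The algebra $R=\cA(\varnothing)$ is generated by the variables of the $N$ seeds $\Sigma_\tau$ with $(\tau(1),\dots,\tau(N))=(j,\dots,N,j-1,\dots,1)$, $j\in[1,N]$.

{\rm(e)} Every seed mutation-equivalent to $\Sigma_{\mathrm{id}}$ is compatible, and in particular log-canonical. For entries $y_I,y_{I'}$ of one $\yb_\tau$ we have $\{y_I,y_{I'}\}=\Om(e_I,e_{I'})y_Iy_{I'}$.
\end{theorem}

\begin{remark}
In the notation of \cite{GY}, the chains are the level sets of $\eta$ and the $y_I$ are the elements $y_{[i,s^m(i)]}$. Our $\yb_\tau$ is $\tilde{\yb}_\tau$, our $\Om_{\yb_\tau}$ is $\Om_{\mathbf r_\tau}$, and the index $l$ in (c) is $k_\bullet$. The $N$ permutations in (d) belong to $\Gamma_N$. Parts (d) and (e) above cover parts (d)--(f) of \cite[Theorem 11.1]{GY}. The seeds are canonical in the same sense as there: the matrices are determined by the presentation of $R$, and so are the variables, up to the free rescalings in Lemma \ref{normalize}.
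\end{remark}

\subsection{Proofs of parts (a) and (b)}
Uniqueness follows from \eqref{transfer} and Lemma \ref{zero}. For existence, let $l\in\ex$ be the $t$-th smallest element of its chain $L$. Let $a$ and $a'$ be the $t$-th and $(t+1)$-st elements of $L$ in the list $\tau(1),\dots,\tau(N)$. Define $b^l\in\ZZ^N$ by
\begin{equation}\label{column}
G_\tau b^l=\begin{cases}\beta_{L\cap[a,a']}&\text{if }a<a',\\ -\beta_{L\cap[a',a]}&\text{if }a>a'.\end{cases}
\end{equation}
In both cases \eqref{beta} gives $\chi(G_\tau b^l)=0$ and $\Om(G_\tau b^l,g)=\La_l(g_a-g_{a'})$. The set $I_\tau(l)$ contains $a$ but not $a'$, while every other $I_\tau(j)$ contains both or neither. Taking $g=e_{I_\tau(j)}$ and using \eqref{transfer}, we get \eqref{comp}. This proves (a).

For (b), only skew-symmetrizability remains. If positive integers $d_l$ are proportional to the $\La_l$, then $d_lb_{lk}=-d_kb_{kl}$ by \eqref{skew}. In general, group the indices $l\in\ex$ by the class of $\La_l$ in $\KK^*/\QQ_{>0}$, and choose such integers within each class. If $k$ and $l$ lie in different classes, then $b_{lk}=b_{kl}=0$ by \eqref{skew}, \eqref{transfer}, \eqref{column} and Lemma \ref{ratio}. \qed

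\subsection{Proofs of parts (c) and (e)}
Mutation is an involution, and $\tau$ and $\tau'$ determine the same index $l$. So we may assume that $i=\tau(n)$ is smaller than $k=\tau(n+1)$. Deleting either $i$ or $k$ from $J_{n+1}$ leaves an interval. Hence $J_{n+1}=[i,k]$ and $J_{n-1}=[i+1,k-1]$.

If $i$ and $k$ are in different chains, then $\tau$ and $\tau'$ list each chain in the same order. So $\yb_{\tau'}=\yb_\tau$, and $\Bt_{\tau'}=\Bt_\tau$ by (a).

Suppose that $i,k\in L$, and put $I=L\cap[i,k]$. The tuples $\yb_\tau$ and $\yb_{\tau'}$ differ only in position $l$, where they have $y_{I\sm k}$ and $y_{I\sm i}$, respectively. By \eqref{column},
\[
G_\tau b^l=\beta_I=e_I+e_{I^\circ}-\sum_{L'\ne L}m_{L'}e_{L'\cap J_{n-1}} .
\]
The nonempty sets on the right are distinct segments of the form $I_\tau(j)$, so this formula displays the entries of $b^l$. Since $\pi_I=1$,
\[
\yb_\tau^{[b^l]_+}+\yb_\tau^{[-b^l]_+}=y_Iy_{I^\circ}+u_I=y_{I\sm k}\,y_{I\sm i}.
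\]
Thus the variables of $\mu_l(\Sigma_\tau)$ are $\yb_{\tau'}$. Its matrix satisfies \eqref{comp} by Lemma \ref{mutation}, and so equals $\Bt_{\tau'}$ by (a).

If $\tau\ne\mathrm{id}$, let $n$ be the first index with $\tau(n)>\tau(n+1)$. Then $\tau(1),\dots,\tau(n)$ are consecutive increasing integers and $\tau(n+1)=\tau(1)-1$. So $\tau\circ(n,n+1)$ lies in $\Xi_N$ and has fewer inversions than $\tau$. By induction, $\Sigma_\tau$ is mutation-equivalent to $\Sigma_{\mathrm{id}}$. This proves (c). Part (e) follows from (b), Lemma \ref{mutation} and \eqref{transfer}. \qed

\subsection{Proof of part (d)}
Put $R'=R[y_l^{-1}\mid l\in\inv]$. The generator $x_j=y_{\{j\}}$ is an entry of $\yb_\tau$ whenever $\tau(1)=j$. By (c) and Theorem \ref{laurent},
\[
R'\subseteq\cA(\inv)\subseteq\overline{\cA}(\inv).
\]
Let $v\in\overline{\cA}(\inv)$, and write it in lowest terms over $R$. It lies in both $\cT(\yb_{\mathrm{id}},\inv)$ and $\cT(\yb_{w_\circ},\inv)$, where $w_\circ(n)=N+1-n$. The exchangeable entries of $\yb_{\mathrm{id}}$ are the primes $y_I$ with $I$ a proper initial segment of a chain. Those of $\yb_{w_\circ}$ are the $y_I$ with $I$ a proper final segment. No segment is of both kinds. So the only primes that can divide the denominator of $v$ are the $y_l$ with $l\in\inv$, and $v\in R'$. Hence $R'=\cA(\inv)=\overline{\cA}(\inv)$. The statement on generators follows as well.

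It remains to show that $\cU(\inv)\subseteq R'$, since $\overline{\cA}(\inv)\subseteq\cU(\inv)$ by definition. For $l\in\ex$, the mutated variable $y_l'$ lies in $\cA(\varnothing)=R$. Write $y_ly_l'=P_l$; this is a sum of two distinct monomials in the $y_j$ with $j\ne l$. The quotient $y_l'/y_l=(y_l')^2/P_l$ is not a Laurent polynomial in the variables of $\mu_l(\Sigma_{\mathrm{id}})$, so it is not in $\overline{\cA}(\varnothing)=R$. Thus the prime $y_l$ divides none of the variables of $\mu_l(\Sigma_{\mathrm{id}})$, and it cannot divide the denominator of an element of $\cU(\inv)$. This holds for every $l\in\ex$. Since $\cU(\inv)\subseteq\cT(\yb,\inv)$, only the $y_l$ with $l\in\inv$ can divide such a denominator. \qed

\end{document}
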